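# Approximation by generalized Campana points on toric varieties and homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerman gave a criterion for $M$-approximation on split toric varieties. Over number fields we give a necessary and sufficient criterion for all toric varieties, split or not. It follows from a theorem that the Brauer–Manin obstruction controls $M$-approximation on equivariant compactifications of homogeneous spaces with connected stabilizers. For Campana points we allow arbitrary stabilizers, and show that approximation by Campana points is equivalent to approximation by rational points. Over function fields we remove the hypothesis on the Picard group from Moerman's theorem.

## 1. Introduction

### Previous results

Moerman's $M$-points [Mo] are rational points whose intersection multiplicities with a boundary lie in a prescribed set. They include integral, Campana, Darmon and squarefree points.

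Let $K$ be a number field, with $C=\operatorname{Spec}\mathcal O_K$, or the function field of a regular projective curve $C$. Let $\rho(K,C)$ be the set of $n\ge1$ such that every $\mathcal O_v^\times$ is $n$-divisible. On a complete normal **split** toric variety with cocharacter lattice $N$, the allowed multiplicities generate a monoid $N_M^+$ and a group $N_M$ in $N$. The main theorem [Mo, Theorem 1.3] states:

* $M$-approximation holds off a nonempty finite set of places if $[N:N_M]\in\rho(K,C)$. The converse holds if $\operatorname{Pic}C$ is finitely generated.
* It holds with no place omitted if and only if $N_M^+=N$.

To my knowledge this is the best result for general $M$. More is known for particular $M$.

* **Campana points.** Weak approximation is known for certain hyperplane arrangements [NS], and for a quadric boundary in $\mathbb P^n$ or a hyperplane section of a quadric [MNS]. Wei [W1, W2] recently treated log Fano orbifold lines and further boundaries on projective spaces and quadrics.
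* **Counting.** Asymptotic formulae are known for Campana points on vector group and wonderful compactifications [PSTV, CLTT], and for Campana and Darmon points on toric varieties [SS].
* **Integral points.** Strong approximation with Brauer–Manin obstruction, off suitable places, is known for homogeneous spaces with connected stabilizers [BD], their smooth partial equivariant compactifications [Ca], and toric varieties [CX, WXZ].

### Setting

Until §7, $K$ is a number field and $G$ is a connected linear $K$-group. An *equivariant pair* $(X,M)$ consists of:

* a proper geometrically integral $G$-variety $X$, possibly singular, containing a homogeneous space $U$ of $G$ as a dense open subset;
* $G$-stable closed subschemes $D_i\subset X_{\bar K}$ disjoint from $U_{\bar K}$, indexed by a finite Galois set $I$, with $\sigma D_i=D_{\sigma i}$;
* a Galois-stable set $\mathfrak M\subset\mathbb N^I$ containing $0$.

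We do not assume $U(K)\neq\emptyset$. Fix a Levi decomposition $G=G^u\rtimes G^{\rm red}$ and a maximal $K$-torus $T\subset G^{\rm red}$. Write $N$ and $\hat T$ for its geometric cocharacter and character lattices. Let $G^{\rm sc}$ be the simply connected cover of the derived group of $G^{\rm red}$. Fix a finite Galois extension $L/K$, with group $\Gamma$, that splits $T$ and $I$.

Spread out all these data away from a finite set $S_0$ containing the archimedean places and the places ramified in $L$. Integral points refer to these models. For $w\mid v\notin S_0$ and $x\in U(L_w)$, let $\operatorname{mult}_w(x)\in\mathbb N^I$ list the valuations of the ideals of the $D_i$ pulled back along $x$. This function is locally constant and $G(\mathcal O_w)$-invariant, and it vanishes on $U(\mathcal O_w)$. Put
$$U_M(\mathcal O_v)=\{x\in U(K_v):\operatorname{mult}_w(x)\in\mathfrak M\},$$
which does not depend on $w\mid v$. For finite $S\supset S_0$ put
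$$P_S=\{x\in U(K):x\in U_M(\mathcal O_v)\text{ for all }v\notin S\}.$$

For a finite set of places $\Sigma$, let $U_M(\mathbf A^\Sigma)$ be the restricted product of the $U(K_v)$, $v\notin\Sigma$, with respect to the $U_M(\mathcal O_v)$. We drop $\Sigma$ if it is empty. *$M$-approximation off $\Sigma$* means that $U(K)$ is dense in $U_M(\mathbf A^\Sigma)$.

Moerman takes the trivial action on $I$ and also allows points on the boundary. For smooth or split toric $X$, allowing them does not affect this property [Mo, Proposition 4.11].

Following [BD], let $\operatorname{Br}_1(U,G)$ be the kernel of the pullback $\operatorname{Br}U\to\operatorname{Br}G_{\bar K}$ along a geometric orbit map. Define
$$\operatorname{Br}_M=\{b\in\operatorname{Br}_1(U,G): b\text{ vanishes on }U_M(\mathcal O_v)\text{ for almost all }v\}.$$
For $b\in\operatorname{Br}_M$, the sum $\sum_v\operatorname{inv}_v b(x_v)$ is locally constant on $U_M(\mathbf A)$ and vanishes on $U(K)$.

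If $f:\mathbb A^1\to X_{\bar K}$ maps $\mathbb G_m$ into $U$, then $f^{-1}D_i$ has ideal $(t^{c_i})$. We call $(c_i)$ the *contact vector* of $f$. For $\lambda\in N$, spreading out from the generic point of $U$ shows that the contact vector of $t\mapsto\lambda(t)y$ is a constant $c(\lambda)$ for $y$ in a dense open set $U_\lambda\subset U_L$. We have $c(n\lambda)=nc(\lambda)$ for $n\ge 0$, and $c$ is $\Gamma$-equivariant. Put
$$\Lambda=\{\lambda\in N:c(\lambda)\in\mathfrak M\}.$$
In the split toric case, $\Lambda$ generates the monoid $N_M^+$ and the group $N_M$.

Call $M$ *full* if every vector in $\mathbb N^I$ has a positive integer multiple in $\mathfrak M$. Campana and Darmon conditions with finite weights are full.

### New results

**Theorem A.** *Let $(X,M)$ be an equivariant pair such that $U$ has connected geometric stabilizers. Assume one of the following.*

* *(a) $\Sigma\ne\emptyset$ and $\Lambda$ spans $N_{\mathbb R}$.*
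* *(b) $\Sigma=\emptyset$, $G$ is reductive, and $\Lambda$ generates $N_{\mathbb R}$ as a convex cone.*
* *(c) $M$ is full, and $\Sigma$ is arbitrary.*
* *(d) $\Sigma$ contains the archimedean places and $G^{\rm sc}$ satisfies strong approximation off $\Sigma$.*

*Then $U(K)$ is dense in the image of $U_M(\mathbf A)^{\operatorname{Br}_M}$ in $U_M(\mathbf A^\Sigma)$.*

For toric varieties this yields a complete criterion. Let $\Gamma_v\subset\Gamma$ be a decomposition group at $v$, and let $\Gamma_\lambda$ be the stabilizer of $\lambda$. Restriction followed by $\lambda:\hat T\to\mathbb Z$ defines a finite group
$$\Xi=\ker\Big(H^2(\Gamma,\hat T)\to\prod_{\lambda\in\Lambda}H^2(\Gamma_\lambda,\mathbb Z)\Big).$$

**Theorem B.** *Let $G=U=T$ be any torus and let $X$ be normal. Then $M$-approximation off $\Sigma$ holds if and only if both of the following hold.*

1. *$\Lambda$ generates $N$, as a group if $\Sigma\neq\emptyset$ and as a monoid if $\Sigma=\emptyset$.*
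2. *Every $b\in\Xi$ that restricts to zero on $\Gamma_v$ for all $v\in\Sigma$ restricts to zero on $\Gamma_v$ for all $v$.*

For split $T$ we can take $\Gamma=1$, and we recover Moerman's theorem over number fields. In general condition 2 is needed, and the answer can differ between nonempty sets $\Sigma$ (Example 5.1).

**Theorem C.** *Let $(X,M)$ be an equivariant pair with arbitrary stabilizers. Suppose that, for some $m\geq 1$, the set $\mathfrak M$ contains every vector whose nonzero entries are all at least $m$. Then for all sufficiently large finite $S$, the sets $P_S$ and $U(K)$ have the same closure in $\prod_{v\in S}U(K_v)$.*

**Corollary.** *Let $X$ be a smooth equivariant compactification of $U$. Give it any Campana divisor with finite weights supported on $X\setminus U$, and any proper integral model. An adelic Campana point is a limit of global Campana points in $U(K)$ if and only if it lies in the closure of $U(K)$ in $X(\mathbf A)$.*

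In particular, weak approximation for $X$ implies Campana weak approximation. This applies to $\mathbb P(V)$ with any relative invariant of a prehomogeneous vector space $V$, such as the discriminant of binary cubic forms. For connected stabilizers, the closure of $U(K)$ is $X(\mathbf A)^{\operatorname{Br}X}$ by [Bo].

**Theorem D.** *Let $K$ be the function field of a regular projective curve $C$ over any field. Let $(X,M)$ be a split toric pair as in [Mo], and let $\Sigma$ be finite and nonempty. Then $M$-approximation off $\Sigma$ holds if and only if $[N:N_M]\in\rho(K,C)$. No hypothesis on $\operatorname{Pic}C$ is needed.*

Theorems A and C overlap with the results above in particular families, and they do not cover Wei's non-equivariant examples. Non-split tori over function fields are not treated here.

The main new tool is Proposition 3.1. It moves an $M$-point along tori and unipotent subgroups of $G$ while controlling every new intersection with the boundary.

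## 2. Two lemmas

**Lemma 2.1.** *Let $f:\mathbb A^1_L\to X_L$ map $\mathbb G_m$ into $U$, with contact vector $c$. For almost all $w$, and all nonzero $t\in\mathcal O_w$, we have $\operatorname{mult}_w f(t)=w(t)c$.*

*Proof.* The morphism $f$ and the equalities $f^{-1}D_i=V(t^{c_i})$ spread out. ∎

Write $L_S=\prod_{v\in S}L\otimes_K K_v$. For $a\in L_S^\times$, let $\|a\|$ be the product of the normalized absolute values of its components. The next lemma is a form of Hecke's equidistribution theorem. Using prime elements in this way is Moerman's idea.

**Lemma 2.2.** *Let $S\supset S_0$ be finite, let $V$ be a neighbourhood of $1$ in $L_S^\times$, and let $r\ge1$. For every $a\in L_S^\times$ with $\|a\|$ sufficiently large, there are $r$ elements of $L^\times\cap aV$ that generate prime ideals of $\mathcal O_{L,S}$ lying over $r$ distinct places of $K$, all totally split in $L$.*

*Proof.* Let $J=\mathbf A_L^\times/L^\times\prod_{w\nmid S}\mathcal O_w^\times$. Splitting the idele norm gives $J\simeq J^1\times\mathbb R_{>0}$ with $J^1$ compact. For $\mathfrak p\nmid S$, let $j_{\mathfrak p}\in J$ be the class of the inverse of a uniformizer at $\mathfrak p$. Its norm is $\mathrm N\mathfrak p$.

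The $J^1$-components of the $j_{\mathfrak p}$, ordered by norm, are equidistributed [La, Ch. XV, Theorem 6]. Combine this with the prime ideal theorem. For any nonempty open $O\subset J^1$ and any $\epsilon>0$, we get $\gg R/\log R$ primes with $j_{\mathfrak p}\in O\times(R,(1+\epsilon)R]$ as $R\to\infty$. By compactness, the bound is uniform over translates of $O$. Only $O(\sqrt R)$ of these primes have degree greater than one, and the others lie over totally split places.

The image of $V$ is a neighbourhood of $1$ in $J$. So the number of degree one primes with $j_{\mathfrak p}$ in the image of $aV$ tends to infinity with $\|a\|$. Finally, an equality $j_{\mathfrak p}=[au]$ with $u\in V$ says exactly that some $b\in L^\times$ equals $au$ in $L_S$ and generates $\mathfrak p\mathcal O_{L,S}$. ∎

The lemma also holds with $K$ in place of $L$.

## 3. Moving $M$-points

For $\lambda\in N$, define a $K$-homomorphism
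$$\nu_\lambda:\operatorname{Res}_{L/K}\mathbb G_m\to T,\qquad b\mapsto \mathrm N_{L/K}(\lambda(b))=\prod_{\sigma\in\Gamma}(\sigma\lambda)(\sigma b).$$
It depends additively on $\lambda$. Let $\Delta_v\subset G(K_v)$ be the subgroup generated by $G^u(K_v)$ and the $G(K)$-conjugates of the groups $\nu_\lambda((L\otimes K_v)^\times)$, for $\lambda\in\Lambda$.

**Proposition 3.1.** *Assume (a), (b) or (c), but allow arbitrary stabilizers. For finite $S\supset S_0\cup\Sigma$, the closure $Z$ of $P_S$ in $\prod_{v\in S\setminus\Sigma}U(K_v)$ is stable under $\prod_{v\in S\setminus\Sigma}\Delta_v$.*

*Proof.* If $M$ is full, then $\Lambda$ contains a positive multiple of each cocharacter. So $\Lambda$ generates $N_{\mathbb R}$ as a cone whenever $\Sigma=\emptyset$. Fix $x\in P_S$. It suffices to show that each generator of the group sends $x$ into $Z$.

*Toral generators.* Let $\lambda\in\Lambda$, $a\in L_S^\times$ and $g\in G(K)$. We claim that $g\nu_\lambda(a)g^{-1}x\in Z$.

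There are $\lambda_1,\dots,\lambda_r\in\Lambda$ for which the equation
$$\prod_j\nu_{\lambda_j}(a_j)=\nu_\lambda(a)\quad\text{at the places of }S\setminus\Sigma\tag{1}$$
has solutions $a_j\in L_S^\times$ with all $\|a_j\|$ arbitrarily large.

* If $\Sigma\ne\emptyset$, take $r=1$ and $\lambda_1=\lambda$, and alter $a$ above $\Sigma$.
* If $\Sigma=\emptyset$, then $-\lambda$ is a nonnegative rational combination of elements of $\Lambda$. This gives a relation $\sum d_j\lambda_j=0$ with $\lambda_1=\lambda$ and positive integers $d_j$. Take $a_1=az^{d_1}$ and $a_j=z^{d_j}$ for $j>1$, with $\|z\|$ large.

Since $G$ is $K$-unirational, every $S$-adic neighbourhood of $g$ meets $G(K)$ in a Zariski dense set. As $Z$ is closed, we may therefore assume that $y=g^{-1}x$ lies in every $U_{\lambda_j}$.

Choose a finite $S'\supset S$ outside which $g$ and $y$ are integral and Lemma 2.1 holds for all the curves $t\mapsto\lambda_j(t)y$. Fix a small neighbourhood $V$ of $1$ in $L_{S'}^\times$. Take a solution of (1) with large norms, and extend each $a_j$ by $1$ above $S'\setminus S$. Lemma 2.2 gives $b_j\in L^\times\cap a_jV$ generating primes $\mathfrak p_j$ of $\mathcal O_{L,S'}$ over distinct totally split places $v_j$. Put
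$$\tau=\prod_j\nu_{\lambda_j}(b_j)\in T(K),\qquad x'=g\tau y.$$
For $V$ small enough, the following hold.

* At $S\setminus\Sigma$, the point $x'$ is as close as we wish to $g\nu_\lambda(a)g^{-1}x$.
* At $v\in S'\setminus S$, it is close to $x$, so it lies in the open set $U_M(\mathcal O_v)$.
* Outside $S'\cup\{v_1,\dots,v_r\}$, it is integral.
* At $\mathfrak p_j$, the element $b_j$ is a uniformizer and every other $\sigma b_k$ is a unit. Thus $\tau\in T(\mathcal O_{\mathfrak p_j})\lambda_j(b_j)$, and $\operatorname{mult}_{\mathfrak p_j}(x')=c(\lambda_j)\in\mathfrak M$.

Hence $x'\in P_S$, which proves the claim.

*Unipotent generators.* The elements $\exp(a\xi)$, with $a\in K_v$ and $\xi\in\operatorname{Lie}G^u$ defined over $K$, are dense in $G^u(K_v)$. So fix such a $\xi$, and elements $a_v\in K_v$ for $v\in S\setminus\Sigma$. Let $c$ be the contact vector of $s\mapsto\exp(\xi/s)x$. By Lemma 2.1 there is a finite $S'\supset S$ such that
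$$\operatorname{mult}_w(\exp(t\xi)x)=\max(0,-v(t))\,c\qquad(w\mid v\notin S',\ t\in K_v).$$
Put $a_v=0$ for $v\in S'\setminus S$. We need $t\in K$ close to $a_v$ for all $v\in S'\setminus\Sigma$, with all the displayed vectors in $\mathfrak M$.

If $\Sigma\ne\emptyset$, strong approximation for $\mathbb G_a$ gives such a $t$, integral outside $S'$. In case (b) there is nothing to prove.

In the remaining case $M$ is full. Choose $n\ge1$ with $nc\in\mathfrak M$, and $\alpha\in K_{S'}^\times$ close to $(a_v)$. For $z\in K_{S'}^\times$ of large norm, Lemma 2.2 gives generators $b_1,b_2$ of distinct primes of $\mathcal O_{K,S'}$, with $b_1/(\alpha z^n)$ and $b_2/z$ close to $1$. Take $t=b_1/b_2^n$. ∎

**Lemma 3.2.** *Suppose $\Lambda$ spans $N_{\mathbb R}$. Then $\Delta_v$ is open, so it contains the identity component $G(K_v)^0$ if $v$ is archimedean. If $v$ is finite and $G^{\rm sc}$ is quasi-split at $v$, then $\Delta_v$ contains the image of $G^{\rm sc}(K_v)$.*

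*Proof.* The images of the $\nu_\lambda$, for $\lambda\in\Lambda$, generate $T$. Since $G(K)$ is Zariski dense, $\operatorname{Lie}G$ is spanned by $\operatorname{Lie}G^u$ and the $G(K)$-conjugates of $\operatorname{Lie}T$. So a finite product of the homomorphisms defining $\Delta_v$ is a submersion at the identity, and $\Delta_v$ is open.

The preimage $\Delta'$ of $\Delta_v$ in $G^{\rm sc}(K_v)$ is open. It is normalized by $G^{\rm sc}(K)$, which is dense by weak approximation [PR, §7.3]. Hence $\Delta'$ is normal.

In the quasi-split case, $G^{\rm sc}(K_v)$ is generated by the $K_v$-points of the unipotent radicals of its Borel $K_v$-subgroups [PR, §7.2]. A split torus conjugates each such point arbitrarily close to $1$. So each lies in $\Delta'$. ∎

## 4. Proof of Theorem A

We use two theorems on homogeneous spaces with connected geometric stabilizers.

* **Borovoi [Bo].** If $U$ has an adelic point orthogonal to all everywhere locally constant classes in $\operatorname{Br}_1U$, then $U(K)\ne\emptyset$.
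* **Borovoi–Demarche [BD, Theorem 1.4].** Suppose $U(K)\ne\emptyset$. Let $S_1$ be a finite set containing the archimedean places, off which $G^{\rm sc}$ satisfies strong approximation. Then every point of $U(\mathbf A)^{\operatorname{Br}_1(U,G)}$ is in the closure of
$$\Big(G(K_\infty)^0\times\prod_{v\in S_1\text{ finite}}(G^u\rtimes G^{\rm sc})(K_v)\Big)\cdot U(K).$$

In stating the second theorem we used that the connected components of $U(K_\infty)$ are the $G(K_\infty)^0$-orbits.

In case (d), put $S_1=\Sigma$. Otherwise let $S_1$ consist of the archimedean places and one finite place $v_0\notin\Sigma$ at which $G^{\rm sc}$ is quasi-split. In all cases $G^{\rm sc}$ satisfies strong approximation off $S_1$ [PR, Theorem 7.12].

Let $(x_v)\in U_M(\mathbf A)^{\operatorname{Br}_M}$, and take an open neighbourhood
$$W=\prod_{v\in S}W_v\times\prod_{v\notin S}U_M(\mathcal O_v),\qquad S\supset S_0\cup S_1\cup\Sigma.$$
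Orbit maps are open. So after shrinking $W$ we may assume that it is stable under a compact open subgroup $\mathcal K$ of the finite adelic points of $G$.

An everywhere locally constant algebraic class vanishes on $U(K_v)$ for almost all $v$, so it lies in $\operatorname{Br}_M$. Borovoi's theorem thus gives $x_0\in U(K)$. Let $H$ be its stabilizer and $\pi:G\to U$ its orbit map. Let $\mathcal B\subset\operatorname{Br}_1(U,G)$ be the subgroup of classes vanishing at $x_0$.

**Step 1: a finite subgroup of $\mathcal B$.** By Sansuc [Sa, §6], algebraic Brauer classes on $G$ that vanish at the identity are additive for the group law. Also, for an $H$-torsor $Y'\to Y$ of smooth varieties, there is a functorial exact sequence
$$\operatorname{Pic}H\to\operatorname{Br}Y\to\operatorname{Br}Y'.$$
These facts imply that, for $b\in\mathcal B$,
$$b(gy)=(\pi^*b)(g)+b(y)\quad\text{in }\operatorname{Br}(G\times U).\tag{2}$$
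Indeed, the difference of the two sides vanishes on $G\times G$. It therefore comes from $\operatorname{Pic}H$, and hence from $\operatorname{Br}U$. It also vanishes on $\{1\}\times U$, so it is zero.

The function $\chi_b(g)=\sum_v\operatorname{inv}_v(\pi^*b)(g_v)$ is a continuous character $G(\mathbf A)\to\mathbb Q/\mathbb Z$. It is trivial on $G(K)$ and on $G(K_\infty)^0$. We claim that
$$B=\{b\in\mathcal B:\chi_b(\mathcal K)=0\}$$
is finite.

The set $G(K)\backslash G(\mathbf A)/G(K_\infty)^0\mathcal K$ is finite [PR, Theorem 5.1]. So only finitely many characters $\chi_b$ occur for $b\in B$. If $\chi_b=0$, then $\pi^*b$ vanishes on every $G(K_v)$, and so it is unramified by [Ha, Théorème 2.1.1]. The unramified Brauer group of the geometrically rational variety $G$ is finite modulo constants. Finally, $\ker\pi^*$ is a quotient of the finite group $\operatorname{Pic}H$. This proves the claim.

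**Step 2: a point of $W\cap U(\mathbf A)$ orthogonal to $B$.** We adapt Harari's formal lemma [Ha]; see [MNS] for a Campana version.

Let $e_v:U(K_v)\to B^\vee=\operatorname{Hom}(B,\mathbb Q/\mathbb Z)$ be evaluation. Let $E\subset B^\vee$ consist of the elements that lie in $e_v(U_M(\mathcal O_v))$ for infinitely many $v$. Choose a finite $S'\supset S$ such that, for $v\notin S'$,
$$e_v(U_M(\mathcal O_v))\subset E,\qquad U(\mathcal O_v)\ne\emptyset,\qquad e_v(U(\mathcal O_v))=0.$$

The annihilator of $E$ is $B\cap\operatorname{Br}_M$. By hypothesis, $-\sum_{v\in S'}e_v(x_v)$ kills this subgroup, so it lies in the group generated by $E$. Since $B^\vee$ is finite, it is a sum of elements of $E$.

Realize the summands by points of $U_M(\mathcal O_v)$ at distinct places outside $S'$. Keep $x_v$ for $v\in S'$, and choose integral points elsewhere. This gives $y\in W\cap U(\mathbf A)$ orthogonal to $B$.

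**Step 3: orthogonality to all of $\mathcal B$.** The map $b\mapsto\chi_b|_{\mathcal K}$ embeds $\mathcal B/B$ in the character group of the profinite group $\mathcal K$. By Pontryagin duality, there is $\kappa\in\mathcal K$ with
$$\chi_b(\kappa)=-\sum_v\operatorname{inv}_vb(y_v)\quad\text{for all }b\in\mathcal B.$$
By (2), the point $\kappa y\in W\cap U(\mathbf A)$ is orthogonal to $\operatorname{Br}_1(U,G)$.

**Step 4: conclusion.** The set $W\cap U(\mathbf A)$ is open in $U(\mathbf A)$. By Borovoi–Demarche, there are $x\in U(K)$ and $g$ in the group displayed in their theorem such that $gx\in W$. Since $g$ is supported on $S_1\subset S$, we have $x\in P_S$.

In case (d), $g$ is supported on $\Sigma$, and we are done. In the other cases, Lemma 3.2 gives $g_v\in\Delta_v$ for every $v$. By Proposition 3.1, the projection of $gx$ to $\prod_{v\in S\setminus\Sigma}U(K_v)$ lies in the closure of $P_S$. Hence $P_S$ meets $\prod_{v\in S\setminus\Sigma}W_v$. ∎

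## 5. Proof of Theorem B

On the affine toric charts of $X_L$, the $D_i$ are defined by monomial ideals. So for almost all $v$, with $w\mid v$ having decomposition group $\Gamma_v$ and with uniformizer $\pi_v\in K_v$,
$$T(K_v)=\bigsqcup_{\lambda\in N^{\Gamma_v}}T(\mathcal O_v)\lambda(\pi_v),\qquad U_M(\mathcal O_v)=\bigsqcup_{\lambda\in\Lambda^{\Gamma_v}}T(\mathcal O_v)\lambda(\pi_v).\tag{3}$$

**Condition 1 is necessary.** Assume $M$-approximation off $\Sigma$. Suppose that $\Lambda$ does not generate $N$ as a group. Choose a prime $p$ with $N'=\langle\Lambda\rangle+pN\ne N$. Let $T'\to T$ be the corresponding isogeny, $F$ its kernel, and $\delta:T(K)\to H^1(K,F)$ the connecting map.

The points $\lambda(\pi_v)$ with $\lambda\in\Lambda^{\Gamma_v}$ lift to $T'(K_v)$. So by (3), for large $S\supset\Sigma$, the classes in $\delta(P_S)$ are unramified outside $S$. Hence $\delta(P_S)$ is finite.

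If $v\notin S$ splits totally in $L(\mu_p)$, then the image of $T(\mathcal O_v)$ in $H^1(K_v,F)$ is $(N/N')\otimes\mathcal O_v^\times\neq0$. Approximating at $s$ such places gives $|\delta(P_S)|\ge2^s$ for every $s$, a contradiction.

Now let $\Sigma=\emptyset$, and suppose that the cone generated by $\Lambda$ is not $N_{\mathbb R}$. Some nonzero linear form $\ell$ is then nonnegative on $\Lambda$. It is positive somewhere on $\Lambda$, because $\Lambda$ spans. After averaging over $\Gamma$, we may write $\ell=\sum r_j\chi_j\ne0$, where the $\chi_j$ form a basis of $\hat T^\Gamma$ and $r_j\in\mathbb R$.

The function $h_v=\sum r_j\log|\chi_j|_v$ is a nonzero continuous homomorphism on $T(K_v)$. By (3) it is nonpositive on $U_M(\mathcal O_v)$ for almost all $v$. For large $S$, the product formula gives $\sum_{v\in S}h_v\ge0$ on $P_S$. This contradicts density.

So the cone is $N_{\mathbb R}$. Each $\lambda\in\Lambda$ then occurs in a relation with positive integer coefficients. Thus the monoid generated by $\Lambda$ is a group, and it equals $N$.

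**The group $\operatorname{Br}_M$.** Assume condition 1 from now on. The algebraic Brauer classes on $T$ vanishing at $1$ form the group $H^2(K,\hat T)$, and evaluation is cup product [Sa, §6]. For such a class $b$, put $K_\lambda=L^{\Gamma_\lambda}$, and let
$$b_\lambda\in H^2(K_\lambda,\mathbb Z)=H^1(K_\lambda,\mathbb Q/\mathbb Z)$$
be its image under restriction followed by $\lambda$.

For almost all $v$, the class $b$ vanishes on $T(\mathcal O_v)$. For $\lambda\in N^{\Gamma_v}$, its value at $\lambda(\pi_v)$ is the cyclic algebra $(b_\lambda,\pi_v)$. If $b_\lambda\ne0$, this algebra is nontrivial at infinitely many degree one places of $K_\lambda$, by Chebotarev's theorem. So (3) shows that
$$b\in\operatorname{Br}_M\iff b_\lambda=0\text{ for all }\lambda\in\Lambda.$$

Since $\Lambda$ generates $N$, such a class restricts to zero over $L$. We have $H^1(L,\hat T)=H^1(L,\mathbb Z)=0$, so inflation–restriction gives $\operatorname{Br}_M=\operatorname{Br}K\oplus\Xi$.

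**Conclusion.** Let $A_v\subset\Xi^\vee$ be the image of the group $T(K_v)$ under evaluation. By local Tate–Nakayama duality and injectivity of inflation, its annihilator is $\{b\in\Xi:b|_{\Gamma_v}=0\}$. So condition 2 says that $A_v\subset\sum_{u\in\Sigma}A_u$ for all $v$.

If this holds, every point of $U_M(\mathbf A^\Sigma)$ can be completed at $\Sigma$ to a point orthogonal to $\Xi$. Theorem A(a) or (b) then gives $M$-approximation.

If it fails, some $b\in\Xi$ vanishes on $T(K_u)$ for all $u\in\Sigma$, but not at some $x_v\in T(K_v)$. The locally constant function $\sum_{u\notin\Sigma}\operatorname{inv}_ub$ then vanishes on $T(K)$ but not at $(x_v,1,1,\dots)$. So $M$-approximation fails. ∎

**Example 5.1.** Let $K=\mathbb Q$, let $Q$ be the conic $y^2+z^2=u^2$, and let $X=\mathbb P^1\times Q\supset\mathbb G_m\times\mathrm{SO}_2$. Take
$$D_1=\{0,\infty\}\times Q,\qquad D_2=\{u=0\},\qquad\mathfrak M=\{0\}\cup\{(m_1,m_2):m_2>0\}.$$
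Here $L=\mathbb Q(i)$, and complex conjugation acts on $N=\mathbb Z^2$ by $\operatorname{diag}(1,-1)$. The set $\Lambda=\{0\}\cup\{(a,b):b\ne0\}$ generates $N$ as a monoid. Its nonzero elements have trivial stabilizer, so $\Xi=H^2(\Gamma,\hat T)=\mathbb Z/2$.

Hence $M$-approximation off $\Sigma$ holds exactly when $\Sigma$ contains a place that does not split in $\mathbb Q(i)$. So both parts of the split criterion fail for this rational toric surface.

## 6. Proof of Theorem C

We take a rational point and repair it at the finitely many places where it is not a Campana point. Wei [W1] uses a repair step of this kind on twisted covers. Here the repair is done by the group action.

The first lemma is a variant of a theorem of Chernousov, Gille and Reichstein [CGR].

**Lemma 6.1.** *For every closed $K$-subgroup $H\subset G$, there is a finite $K$-subgroup $F\subset H$ such that $(G/F)(E)\to(G/H)(E)$ is surjective for every field $E\supset K$.*

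*Proof.* We shrink $H$ three times, each time checking that all fibres over $E$-points have $E$-points.

First replace $H$ by a Levi subgroup. The fibres are torsors under unipotent groups, so they have points.

Next replace $H$ by the normalizer in $H$ of a maximal $K$-torus $R$. The fibre over $x$ is the variety of maximal tori of the stabilizer of $x$, which has an $E$-point.

Now $H^0=R$. By [Br, Theorem 1.1], $H=RF_0$ for some finite $K$-subgroup $F_0$. Let $e$ be a common multiple of the orders of all finite subgroups of $\mathrm{GL}_{\dim R}(\mathbb Z)$, and put
$$F=F_0\cdot\{r\in R:r^e\in F_0\}.$$
The fibre of $G/F_0\to G/H$ over $x$ is a torsor $P$ under an $E$-torus $R_x$ of dimension $\dim R$. The fibre of $G/F\to G/H$ is $P/R_x[e]$, which is an $R_x$-torsor of class $e[P]$. This class is zero, because $R_x$ splits over an extension of degree dividing $e$. ∎

**Lemma 6.2.** *Suppose $U(K)\ne\emptyset$. For almost all $v$, every $G(K_v)$-orbit in $U(K_v)$ contains a point whose nonzero multiplicities are all at least $m$.*

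*Proof.* Write $U=G/H$, take $F$ from Lemma 6.1, and let $n$ be its order. By Hironaka's theorem, $G/F$ has a smooth compactification $Y$ such that:

* the boundary is a strict normal crossings divisor over $K$;
* the map $G/F\to U$ extends to $f:Y\to X$;
* the product of the ideals of the $D_i$ becomes invertible on $Y$.

Each $f^{-1}D_i$ is then a Cartier divisor supported on the boundary of $Y_L$. Spread out these data and the torsor $G\to G/F$. Let $v\nmid n$ be a place of good reduction for all of them.

Lift a given point of $U(K_v)$ to $y\in(G/F)(K_v)$. The completed local ring of the model of $Y$ at the reduction of $y$ is $\mathcal O_v[[z_1,\dots,z_d]]$, with boundary $z_1\cdots z_r=0$. Over $\mathcal O_w$, each $f^{-1}D_i$ is defined there by a monomial in $z_1,\dots,z_r$.

For $j\le r$, write $z_j(y)=u_j\pi_v^{e_j}$ with $u_j$ a unit and $e_j\geq1$. Define $\varphi\in Y(\mathcal O_v[[t]])$ by
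$$z_j\mapsto u_jt^{e_j}\quad(j\le r),\qquad z_j\mapsto z_j(y)\quad(j>r).$$
Put $y_k=\varphi(\pi_v^{1+kn})$ for $k\geq0$. Then $y_0=y$, and
$$\operatorname{mult}_wf(y_k)=(1+kn)\operatorname{mult}_wf(y).$$

It remains to show that all $y_k$ lie in one $G(K_v)$-orbit. Equivalently, we must show that their fibres in $G$ are isomorphic $F$-torsors.

Pull back $G\to G/F$ along $\varphi$ to a finite étale torsor over $\mathcal O_v[[t]][1/t]$. Its ramification indices along $t=0$ divide $n$. By Abhyankar's lemma and purity of the branch locus, after substituting $t=s^n$ it extends to a finite étale cover of $\operatorname{Spec}\mathcal O_v[[s]]$. So it becomes trivial over $\mathcal O'[[s]][1/s]$ for some finite unramified extension $\mathcal O'/\mathcal O_v$. We may assume that $\mathcal O'$ contains $\mu_n$ and splits $F$.

The torsor is therefore given by a cocycle of $\mu_n\rtimes\operatorname{Gal}(\mathcal O'/\mathcal O_v)$ with values in $F(\bar K_v)$. Its fibre at $y_k$ is obtained by pulling back this cocycle to $\operatorname{Gal}(\bar K_v/K_v)$, using the Galois action on $\mathcal O'$ and on $s=\pi_v^k\pi_v^{1/n}$. That homomorphism does not depend on $k$, so the fibres are isomorphic. ∎

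*Proof of Theorem C.* We may assume $U(K)\neq\emptyset$. The condition $M$ is full, and $m\lambda,(m+1)\lambda\in\Lambda$ for every $\lambda\in N$. Hence $\Delta_v$ contains the image of every $\nu_\lambda$. It thus contains $\mathrm N_{L/K}T(L\otimes K_v)$, and in particular all $|\Gamma|$-th powers in $T(K_v)$.

Let $R\subset T$ be the connected centre of $G^{\rm red}$, mapped to $G$ by $z\mapsto z^{|\Gamma|}$. This gives a surjective homomorphism
$$G'=G^u\rtimes(G^{\rm sc}\times R)\to G.$$
By Lemma 3.2, $\Delta_v$ contains the image of $G'(K_v)$ for almost all $v$. Apply Lemma 6.2 to the action of $G'$ on $X$. We find that, for large $S$ and every $v\notin S$, each $\Delta_v$-orbit in $U(K_v)$ meets $U_M(\mathcal O_v)$.

Fix such an $S$, and let $x\in U(K)$. Then $x\in P_{S'}$ for some finite $S'\supset S$. For $v\in S'\setminus S$, choose $g_v\in\Delta_v$ with $g_vx\in U_M(\mathcal O_v)$. Proposition 3.1, with $\Sigma=\emptyset$, gives $x'\in P_{S'}$ arbitrarily close to $x$ at $S$ and to $g_vx$ at each $v\in S'\setminus S$. Such a point lies in $P_S$. ∎

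*Proof of the Corollary.* Let the $D_i$ be the geometric components of the Campana divisor, and let $m$ be its largest weight. Let $\mathfrak M$ consist of the vectors whose nonzero entries are at least $m$. The local Campana sets of the given model are open in $X(K_v)$, and they contain $U_M(\mathcal O_v)$ for almost all $v$. Apply Theorem C with $S$ containing the exceptional places and the places of approximation. The converse is immediate. ∎

## 7. Proof of Theorem D

Sufficiency is [Mo, Theorem 1.3]. Suppose that $M$-approximation off $\Sigma$ holds but $[N:N_M]\notin\rho(K,C)$. We may enlarge $\Sigma$. Put $k=H^0(C,\mathcal O_C)$ and $B=C\setminus\Sigma$.

By the elementary divisor theorem, there is a surjection $\chi:N\to\mathbb Z$ with $\chi(N_M)\subset n\mathbb Z$. Here $n=0$ if the index is infinite, and otherwise $n$ is a prime outside $\rho(K,C)$. Put
$$E=\{f\in K^\times:v(f)\in n\mathbb Z\text{ for all }v\in B\}.$$
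The character $\chi$ maps the $M$-points of the torus over $B$ into $E$. It also maps $T(\mathcal O_v)$ onto $\mathcal O_v^\times$. Therefore:

$(*)$ *Elements of $E$ approximate any prescribed units at any finite set of places of $B$.*

We show that $(*)$ is false.

**Case 1: $n=0$ in $k$.** Choose a nonzero $k$-derivation $\partial$ of $K$. Since $C$ is of finite type, there is an effective divisor $D$ with $\partial\mathcal O_C\subset\mathcal O_C(D)$. Write $f\in E$ locally as $u\pi^a$, with $u$ a unit and $\pi$ a uniformizer. Then $\partial f/f=\partial u/u+a\,\partial\pi/\pi$, and $a=0$ in $k$ at the points of $B$. Hence
$$\partial f/f\in V:=H^0\Big(C,\mathcal O_C\big(D+\textstyle\sum_{v\in\Sigma}v\big)\Big).$$

Fix $v\in B$ outside $D$. Then $v(\partial h)\ge v(h)-1$ for all $h\in K$. For degree reasons, there is $r>0$ such that every nonzero element of $V$ has valuation less than $r$ at $v$.

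There is $h\in K$ with $v(h)>r$ and $\partial h\neq0$, because every element of $K$ is a quotient of two elements of valuation greater than $r$. By $(*)$, choose $f\in E$ very close to $1+h$ at $v$. Then $v(\partial f/f)=v(\partial h)$ is finite and at least $r$. This is a contradiction.

**Case 2: $n$ is a prime invertible in $k$.** Put $\bar E=E/K^{\times n}$. There is an exact sequence
$$\mathcal O(B)^\times/\mathcal O(B)^{\times n}\to\bar E\to\operatorname{Pic}(B)[n].$$

The group $\operatorname{Pic}(C)[n]$ injects into $\operatorname{Pic}(C_{k^{\rm sep}})[n]$, which is a quotient of the finite group $H^1_{\text{ét}}(C_{k^{\rm sep}},\mu_n)$. Since $\operatorname{Pic}B$ is the quotient of $\operatorname{Pic}C$ by a finitely generated subgroup, $\operatorname{Pic}(B)[n]$ is also finite. Moreover $\mathcal O(B)^\times/k^\times$ is finitely generated. So the image of $k^\times$ has finite index in $\bar E$.

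Fix $v_0\in B$, with residue field $k_0$. As $k_0/k$ is finite, the map $k^\times/k^{\times n}\to k_0^\times/k_0^{\times n}$ has finite kernel by Kummer theory. It follows that
$$E_0=\ker\big(\bar E\to K_{v_0}^\times/K_{v_0}^{\times n}\big)$$
is finite.

Since $n\notin\rho(K,C)$, there are infinitely many $v$ with $\mathcal O_v^\times\neq\mathcal O_v^{\times n}$ [Mo, Lemma 5.20]. Choose $s$ of them in $B\setminus\{v_0\}$. The $n$-th powers are open in each $\mathcal O_v^\times$. So $(*)$ lets us prescribe the trivial class at $v_0$ and arbitrary unit classes at these $s$ places. This gives $|E_0|\ge2^s$ for every $s$, a contradiction. ∎

## References

* [Bo] M. Borovoi, *The Brauer–Manin obstructions for homogeneous spaces with connected or abelian stabilizer*, J. reine angew. Math. 473 (1996).
* [BD] M. Borovoi, C. Demarche, *Manin obstruction to strong approximation for homogeneous spaces*, Comment. Math. Helv. 88 (2013).
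* [Br] M. Brion, *On extensions of algebraic groups with finite quotient*, Pacific J. Math. 279 (2015).
* [Ca] Y. Cao, *Approximation forte pour les variétés avec une action d'un groupe linéaire*, Compos. Math. 154 (2018).
* [CX] Y. Cao, F. Xu, *Strong approximation with Brauer–Manin obstruction for toric varieties*, arXiv:1311.7655.
* [CGR] V. Chernousov, P. Gille, Z. Reichstein, *Resolving $G$-torsors by abelian base extensions*, J. Algebra 296 (2006).
* [CLTT] D. Chow, D. Loughran, R. Takloo-Bighash, S. Tanimoto, *Campana points on wonderful compactifications*, arXiv:2403.14433.
* [Ha] D. Harari, *Méthode des fibrations et obstruction de Manin*, Duke Math. J. 75 (1994).
* [La] S. Lang, *Algebraic Number Theory*, 2nd ed., Springer, 1994.
* [MNS] V. Mitankin, M. Nakahara, S. Streeter, *Semi-integral Brauer–Manin obstruction and quadric orbifold pairs*, arXiv:2209.15582.
* [Mo] B. Moerman, *Generalized Campana points and adelic approximation on toric varieties*, arXiv:2407.03048.
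* [NS] M. Nakahara, S. Streeter, *Weak approximation and the Hilbert property for Campana points*, arXiv:2010.12555.
* [PSTV] M. Pieropan, A. Smeets, S. Tanimoto, A. Várilly-Alvarado, *Campana points of bounded height on vector group compactifications*, arXiv:1908.10263.
* [PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.
* [Sa] J.-J. Sansuc, *Groupe de Brauer et arithmétique des groupes algébriques linéaires sur un corps de nombres*, J. reine angew. Math. 327 (1981).
* [SS] A. Shute, S. Streeter, *Semi-integral points of bounded height on toric varieties*, arXiv:2410.02039.
* [W1] D. Wei, *Weak approximation for Campana points on projective spaces*, arXiv:2610.05032.
* [W2] D. Wei, *Campana points on quadrics with hyperplane boundary*, arXiv:2611.09148.
* [WXZ] D. Wei, F. Xu, Y. Zhu, *Arithmetic purity of strong approximation for toric varieties with constant global sections*, arXiv:2608.28204.
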